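\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
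\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Nodd}{N_{\mathrm{odd}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The growth of inner products of higher Deligne--Lusztig representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the higher Deligne--Lusztig representations attached to the split torus of a split simple group over the finite quotients of a $p$-adic ring. For every root system and every $p$, we determine the exact rate at which the sum of their self-inner products grows with the level. The rate is the one suggested by the classical inner product formula if and only if the Coxeter number $h$ is at most $6$. Otherwise it is half the number of positive roots of odd height, plus $1/h$ when $h$ is odd. As an application we find, to leading order in the rank, the growth of the number of Bruhat double cosets in every type.
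\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\cO$ be the ring of integers of a finite extension $F$ of $\QQ_p$, with uniformiser $\pi$ and residue field $\mathbb{F}_q$, and put $\cO_r=\cO/\pi^r$. Higher Deligne--Lusztig theory, due to Lusztig \cite{Lus04} and Stasinski \cite{Sta09}, attaches a virtual representation of a reductive group over $\cO_r$ to each character $\theta$ of a maximal torus. For $r=1$ the self-inner product of this representation is the order of the stabiliser of $\theta$ in the Weyl group \cite{DL76}. For $r>1$ the same formula holds if $\theta$ is regular, and this is the starting point of the algebraisation theorems of Chen and Stasinski \cite{CS17,CS23}. For work beyond regular characters, see Chan \cite{Cha24} and Nie \cite{Nie24}.

\vspace{2mm} The formula is known to fail for the split torus (see the introduction of \cite{Cha24}), the reason being that there is no Bruhat decomposition over $\cO_r$. Onn, Prasad and Vaserstein \cite{OPV06} described the double cosets of the Borel subgroup for $\mathrm{GL}_2$ and $\mathrm{GL}_3$, and showed that for larger general linear groups their number depends on $q$ as soon as $r>1$. The corresponding representations of $\mathrm{GL}_3$ were analysed by Campbell and Nevins \cite{CN09,CN10}, by Onn and Singla \cite{OS14}, and recently by Dagar \cite{Dag26}. All of this work rests on explicit lists of double cosets. In the present paper we measure the failure of the inner product formula for an arbitrary simple group, without such a list.

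\vspace{2mm} Let $G$ be a split semisimple group scheme over $\ZZ$ with irreducible root system $\Phi$, and let $B=TU$ be a Borel subgroup, with $T$ a split maximal torus. We write $W$ for the Weyl group, $n$ for the rank, $N$ for the number of positive roots, $\Nodd$ for the number of positive roots of odd height, $h=2N/n$ for the Coxeter number, and $D=2N+n$ for the dimension. Denote by $R_T^{\theta}$ the higher Deligne--Lusztig representation of $G(\cO_r)$ defined by $T$, $U$ and a character $\theta$ of $T(\cO_r)$, and put
\begin{equation*}
\cN_r=\sum_{\theta}\langle R_T^{\theta},R_T^{\theta}\rangle_{G(\cO_r)}.
\end{equation*}
This is the dimension of the algebra of $G(\cO_r)\times T(\cO_r)$-endomorphisms of the cohomology of the higher Deligne--Lusztig variety. If the classical formula held at all levels, $\cN_r$ would have order of magnitude $q^{nr}$.

\vspace{2mm} Our main result (Theorem~\ref{main}) is that there are constants $c,C>0$, independent of $r$, such that
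\begin{equation*}
c\,q^{\gamma r}\leq \cN_r\leq C\,r^{D}q^{\gamma r},\qquad\text{where}\qquad
\gamma=\begin{cases}
n & \text{if } h\leq 6,\\
\Nodd/2 & \text{if } h\geq 7 \text{ is even},\\
\Nodd/2+1/h & \text{if } h\geq 7 \text{ is odd}.
\end{cases}
\end{equation*}
For instance, $\gamma=5$ for $\mathrm{SL}_6$, $\gamma=43/7$ for $\mathrm{SL}_7$, and $\gamma=32$ for $E_8$. There is no condition on $p$, on $q$, or on the ramification of $F$. The same estimate holds over $\mathbb{F}_q[[\pi]]$ when $p$ is large.

\vspace{2mm} The lower bound comes from explicit families of double cosets (Section~\ref{sec:lower}). For the upper bound we use a resolution of singularities to produce one family of orbits with the largest possible number of parameters per unit of level (Proposition~\ref{extremal}). We then lower the level slightly, and at the same time move the family slightly in the Bruhat--Tits building. The number of parameters lost is governed by a Lagrangian subalgebra of $\fg[\ep]/\ep^2$, where $\fg=\Lie G$ (Lemma~\ref{derivative}). If the direction of the move is taken from the centraliser of a generic element of this subalgebra, the loss is bounded in terms of the root valuations of that element (Lemma~\ref{lemma a}), and what remains is an inequality for root systems (Lemma~\ref{lemma b}).

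\vspace{2mm} Several ingredients come from elsewhere. The use of a resolution to estimate $p$-adic integrals is Igusa's \cite{Igu00}, and its reformulation in terms of generic arcs is close to \cite{ELM04}. Lagrangian subalgebras are a standard tool in the theory of Poisson homogeneous spaces; see \cite{EL06}. The idea of studying a subspace of a loop algebra through the centraliser of its generic element is due to Kazhdan and Lusztig \cite{KL88}, and root valuations were studied systematically by Goresky, Kottwitz and MacPherson \cite{GKM09}.

\vspace{2mm} In Section~\ref{sec:application} we deduce that the number of double cosets of $B(\cO_r)$ in $G(\cO_r)$ grows with exponent $D/8+O(n)$, and we bound the multiplicities in the restriction of principal series representations of $G(F)$ to $G(\cO)$. Our method does not give the exact exponent of an individual term of $\cN_r$, and in particular it leaves this $O(n)$ undetermined. We do not treat non-split tori, or local fields of small positive characteristic.

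\section{Inner products and orbits}\label{sec:orbits}

We keep the notation of Section~\ref{sec:intro}. The Lie algebras of $G$, $B$, $T$, $U$ are $\fg$, $\mathfrak{b}$, $\ft$, $\fu$, and $U^-$ is the unipotent group opposite to $U$. We fix Chevalley basis vectors $e_{\alpha}$ for $\alpha\in\Phi$, and denote the Killing form by $\kappa$. For a real number $x$, we write $\|x\|$ for its distance to $\ZZ$. The constants implied by $\ll$, $\gg$ and $\asymp$ depend only on $G$ and $\cO$.

\vspace{2mm} Since $B$ is defined over $\cO_r$, the higher Deligne--Lusztig variety is a disjoint union of affine spaces indexed by $G(\cO_r)/U(\cO_r)$, and
\begin{equation*}
R_T^{\theta}=\Ind_{B(\cO_r)}^{G(\cO_r)}\theta;
\end{equation*}
see \cite[Sections~1 and~3]{Cha24}. The reader may take this as the definition.

\begin{defi}
Let $L=\{(b_1,b_2)\in B\times B\mid b_1U=b_2U\}$, acting on $G$ by $g\mapsto b_1gb_2^{-1}$. For a point $g$ of $G$, put
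\begin{equation*}
\mu_g\colon \Lie L\longrightarrow\fg,\qquad (X_1,X_2)\longmapsto X_1-\Ad(g)X_2.
\end{equation*}
For $g\in G(\cO)$, let $c_r(g)$ be the length of the $\cO$-module $\fg(\cO)/(\im\mu_g+\pi^r\fg(\cO))$.
\end{defi}

Note that $\dim L=D$, so $\mu_g$ is a square matrix. Let $\fa_j\subseteq\ZZ[G]$ be the ideal of its $j\times j$ minors, with $\fa_0=\ZZ[G]$. By the theory of elementary divisors,
\begin{equation}\label{minors}
c_r(g)=\min_{0\leq j\leq D}\big(\val\fa_j(g)+(D-j)r\big).
\end{equation}

\begin{lemm}\label{integral}
The number of $L(\cO_r)$-orbits on $G(\cO_r)$ is $\cN_r$, and
\begin{equation*}
\cN_r\asymp\int_{G(\cO)}q^{c_r(g)}\,dg.
\end{equation*}
\end{lemm}
\begin{proof}
The isotypic components of $\CC[G(\cO_r)/U(\cO_r)]$ for the right action of $T(\cO_r)$ are the $R_T^{\theta}$. So $\cN_r$ is the rank of the transitive action of $G(\cO_r)\times T(\cO_r)$ on $G(\cO_r)/U(\cO_r)$, that is, the number of orbits of a point stabiliser. This is the first assertion.

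\vspace{2mm} Fix $m$ so large that the exponential map identifies $\pi^m\fg(\cO)$ with the $m$-th congruence subgroup of $G(\cO)$, compatibly with congruences modulo every power of $\pi$, and likewise for $L$. For $X_1,X_2\in\pi^m\fg(\cO)$, the pair $(\exp X_1,\exp X_2)$ fixes $g$ modulo $\pi^r$ if and only if $X_1\equiv\Ad(g)X_2$ modulo $\pi^r$. Thus, up to a bounded factor, the stabiliser of $g$ in $L(\cO_r)$ has the same order as the kernel of $\mu_g$ modulo $\pi^r$, which is $q^{c_r(g)}$. As $|L(\cO_r)|\asymp|G(\cO_r)|$, the second assertion follows from Burnside's lemma.
\end{proof}

We shall need the values of $\gamma=\gamma(\Phi)$ for $h\geq7$. The number of positive roots of height $j$ is the number of exponents of $W$ which are at least $j$, so $2\Nodd-N$ is the number of odd exponents. Hence, for $h\geq7$,
\begin{equation}\label{table}
\gamma=\begin{cases}
h^2/8 & \text{in type } A_{h-1},\ h \text{ even},\\
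(h^2-1)/8+1/h & \text{in type } A_{h-1},\ h \text{ odd},\\
(N+n-1)/4 & \text{in type } D_n,\ n \text{ odd},\\
N/4+1 & \text{in type } E_6,\\
(N+n)/4 & \text{in all other types}.
\end{cases}
\end{equation}

\section{The lower bound}\label{sec:lower}

Let $\lambda\in X_*(T)\otimes\QQ$ satisfy $0\leq\alpha(\lambda)\leq1$ for all $\alpha>0$, and suppose that $r\lambda\in X_*(T)$. Fix a basis $H_1,\dots,H_n$ of $\ft(\ZZ)$. For $y\in U^-(\cO)$, let $c'(y)$ be the colength of the submodule of $\fg(\cO)/\fu(\cO)$ generated by
\begin{equation}\label{generators}
H_i-\Ad(y)H_i,\qquad \pi^{r\alpha(\lambda)}\Ad(y)e_{\alpha},\qquad \pi^{r-r\alpha(\lambda)}e_{-\alpha},\qquad \pi^rH_i,
\end{equation}
where $1\leq i\leq n$ and $\alpha>0$.

\begin{lemm}\label{family}
We have $\cN_r\gg\int_{U^-(\cO)}q^{c'(y)}\,dy$, and $c'(y)\geq r\sum_{\alpha>0}\|\alpha(\lambda)\|$ for every $y$.
\end{lemm}
\begin{proof}
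Put $a=(r\lambda)(\pi)\in T(F)$ and $e=r\sum_{\alpha>0}\alpha(\lambda)$. The elements $g=a^{-1}ya$ form a subgroup of index $q^e$ in $U^-(\cO)$. The image of $\mu_g$ is generated by $\fu(\cO)$, the $H_i-\Ad(g)H_i$ and the $\Ad(g)e_{\alpha}$ with $\alpha>0$. Now apply $\Ad(a)$ to $\fg(F)/\fu(F)$. The lattice $\fg(\cO)/\fu(\cO)$ is taken to a lattice containing it with colength $e$, and $\im\mu_g+\pi^r\fg(\cO)$ is taken to the span of \eqref{generators}. So $c_r(g)=e+c'(y)$. Since $c_r$ is right invariant under $B(\cO)$, the first assertion follows by restricting the integral of Lemma~\ref{integral} to $a^{-1}U^-(\cO)a\cdot B(\cO)$.

\vspace{2mm} The number $c'(y)$ is the least valuation of a determinant formed from $N+n$ of the vectors \eqref{generators}. It is therefore at least the sum of the $N+n$ smallest exponents of $\pi$ displayed there. These are $n$ zeros and the numbers $r\min(\alpha(\lambda),1-\alpha(\lambda))$.
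\end{proof}

\begin{prop}\label{lower}
We have $\cN_r\gg q^{\gamma r}$.
\end{prop}
\begin{proof}
Clearly $\cN_r\geq|T(\cO_r)|\gg q^{nr}$. As $\cN_r$ is non-decreasing by Lemma~\ref{integral}, we may assume that $r$ is divisible by any given integer. Let $\rho^{\vee}$ be half the sum of the positive coroots. The function $\sum_{\alpha>0}\|\alpha(\lambda)\|$ is invariant under the affine Weyl group, and its value at $\rho^{\vee}/2$ is $\Nodd/2$. Taking for $\lambda$ the conjugate of $\rho^{\vee}/2$ in the closed fundamental alcove, we get $\cN_r\gg q^{r\Nodd/2}$ from Lemma~\ref{family}.

\vspace{2mm} It remains to gain $1/h$ when $h=2m+1$, so that $\Phi$ is of type $A_{2m}$. Take $\lambda=\rho^{\vee}/h$ and $r=hs$. Then $\sum_{\alpha>0}\|\alpha(\lambda)\|=m(m+1)/2=\Nodd/2$. The $N+n$ smallest exponents in \eqref{generators} are at most $ms$, and the others are at least $(m+1)s$. Let $A(y)$ be the square matrix formed by the first $N+n$ vectors, with the powers of $\pi$ removed. Expanding a determinant which uses $j$ of the other vectors, we see that its valuation exceeds $r\Nodd/2$ by at least $js$ plus the least valuation of a minor of $A(y)$ of size $N+n-j$. Hence
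\begin{equation*}
c'(y)\geq r\Nodd/2+c''(y),
\end{equation*}
where $c''(y)$ is the length of the cokernel of $A(y)$ modulo $\pi^s$. We have to show that $\int q^{c''(y)}dy\gg q^s$.

\vspace{2mm} Let $\mathfrak{v}$ be spanned by the $e_{\alpha}$ with $0<\mathrm{ht}(\alpha)\leq m$ and the $e_{-\alpha}$ with $\mathrm{ht}(\alpha)>m$, and put
\begin{equation*}
\mathfrak{s}=\{(H+X,H+X')\mid H\in\ft,\ X\in\fu,\ X'\in\mathfrak{v}\}.
\end{equation*}
The $e_{-\alpha}$ with $\mathrm{ht}(\alpha)>m$ span a $U^-$-stable submodule, so $A(y)$ has the same cokernel as the map $\mathfrak{s}\to\fg$ given by $(X_1,X_2)\mapsto X_1-\Ad(y)X_2$. Let $f(y)$ be the determinant of this map. If $f$ vanishes identically, then $c''(y)\geq s$ and we are done, so assume that it does not. The kernel of the map is the intersection of $\mathfrak{s}$ with the graph of $\Ad(y)$, and both are maximal isotropic subspaces of $\fg\oplus\fg$ for $\kappa\oplus(-\kappa)$. The parity of the dimension of such an intersection is constant in a connected family. So the corank of $A(y)$ is even for all $y\in U^-(\overline{F})$.

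\vspace{2mm} Since $f(1)=0$, the function $f$ is not constant, so there is a simple root $\alpha$ such that $f$ is not left invariant under the root subgroup $x_{-\alpha}(c)=\exp(ce_{-\alpha})$. Write $y=x_{-\alpha}(c)y'$, with $y'$ in the product of the other negative root subgroups. We claim that $f$ has degree at most $2$ in $c$. Indeed, compose the above map with $\Ad(x_{-\alpha}(-c))$. This operator fixes $\ker\alpha\subset\ft$ and acts unipotently on the span of the $e_{\beta}$ with $0<\beta\neq\alpha$. After column operations, only two columns depend on $c$, namely
\begin{equation*}
e_{\alpha}+cH_{\alpha}-c^2e_{-\alpha}\qquad\text{and}\qquad H_{\alpha}-2ce_{-\alpha}-\Ad(y')H_{\alpha},
\end{equation*}
where $H_{\alpha}=[e_{\alpha},e_{-\alpha}]$. Their exterior product has no term in $c^3$, which proves the claim.

\vspace{2mm} At a zero of $f$ the corank is at least $2$, so every root in $c$ is multiple. Therefore $f=b(y')(c-c_0(y'))^2$, with $b$ a non-zero polynomial and $c_0$ a rational function over $F$, regular where $b\neq0$. Choose an $F$-point $y'_0$ with $b(y'_0)\neq0$. As $f$ is an eigenvector for conjugation by $T$, we may conjugate so that $y'_0$ and $c_0(y'_0)$ are integral. For $y'$ in a fixed neighbourhood of $y'_0$ and $c\equiv c_0(y')$ modulo $\pi^s$, we then have $c''(y)\geq2s$. These $y$ form a set of measure $\gg q^{-s}$, and the result follows.
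\end{proof}

\section{Families of orbits}\label{sec:families}

In this section we express the exponent in the upper bound as the number of parameters of a family of orbits, and we compute how that number changes when the family is moved.

\vspace{2mm} Let $f\colon Y\to G_{\QQ}$ be a log resolution of the product of the non-zero ideals $\fa_j$. Thus $f$ is proper and birational, $Y$ is smooth, and there is a simple normal crossings divisor $\bigcup_iY_i$ such that each non-zero $\fa_j$ pulls back to the ideal of a divisor $\sum_ia_{ij}Y_i$, and the Jacobian of $f$ has divisor $\sum_i(A_i-1)Y_i$, with $A_i\geq1$. For a set of indices $J$ with $\bigcap_{i\in J}Y_i\neq\emptyset$, and $x\in\mathbb{R}_{\geq0}^J$, put
\begin{equation*}
\psi_J(x,r)=\min_{j,\ \fa_j\neq0}\Big(\sum_{i\in J}a_{ij}x_i+(D-j)r\Big)-\sum_{i\in J}A_ix_i,\qquad \beta=\max_{J,\,x}\psi_J(x,1).
\end{equation*}
The functions $\psi_J$ are piecewise linear and homogeneous, and $\psi_J(x,r)\leq Dr-\sum x_i$. So the maximum exists and is attained at a rational point, and clearly $\beta\geq0$.

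\begin{lemm}\label{igusa}
We have $\cN_r\ll r^Dq^{\beta r}$.
\end{lemm}
\begin{proof}
The compact set $f^{-1}(G(\cO))\subseteq Y(F)$ is covered by finitely many charts in which the ideals $\fa_j$ and the Jacobian are monomial. By \eqref{minors} and Lemma~\ref{integral}, $\cN_r$ is bounded, up to a constant, by a finite sum of series $\sum_{x\in\ZZ_{\geq0}^J}q^{\psi_J(x,r)}$, with $|J|\leq D$. The terms with $\sum x_i\leq Dr$ contribute $O(r^Dq^{\beta r})$, and the others contribute $O(r^D)$.
\end{proof}

From now on $\fg$ and $\ft$ denote complex Lie algebras. Let $K=\bigcup_m\CC((t^{1/m}))$, with valuation ring $R$ and maximal ideal $\fm$. Lengths of $R$-modules are normalised so that $R/t^aR$ has length $a$, and $r$ may now be any positive rational number. For $g\in G(R)$ we define $c_r(g)$ as before, with $t$ in place of $\pi$, and \eqref{minors} still holds.

\vspace{2mm} Every derivation $\partial$ of the field $\CC$ acts on $K$ through the coefficients, and then $\partial x\in xR$ for all $x\in K$. Applied to a $K$-point of a variety over $\QQ$, it gives a tangent vector at that point. We think of a point with transcendental coefficients as the generic member of a family.

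\begin{defi}
For $g\in G(R)$, let $\cS(g)\subseteq\fg(R)$ be the $R$-module generated by the elements $\partial g\cdot g^{-1}$, where $\partial$ runs over the derivations of $\CC$. The \emph{number of parameters} $P(g,r)$ is the length of the image of $\cS(g)$ in $\fg(R)/(\im\mu_g+t^r\fg(R))$.
\end{defi}

\begin{prop}\label{extremal}
We have $P(g,r)\leq\beta r$ for all $g$ and $r$, and there is $g\in G(R)$ with $P(g,1)=\beta$.
\end{prop}
\begin{proof}
The coefficients of $g$ generate a countable subfield of $\CC$. Choose a point $(X,b_1,b_2)$ of $\fg\times L(\CC)$ which is generic over this subfield, and put $\tilde g=\exp(t^rX)b_1gb_2^{-1}$. A derivation of the subfield can be extended to $\CC$ with an arbitrary tangent vector as its value on this point. Differentiating $\tilde g$, we therefore find
\begin{equation*}
\cS(\tilde g)=\Ad(b_1)\big(\cS(g)+\im\mu_g+t^r\fg(R)\big).
\end{equation*}
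As $c_r(\tilde g)=c_r(g)$, the number $P(g,r)$ is $c_r(\tilde g)$ minus the colength of $\cS(\tilde g)$ in $\fg(R)$. Since $\cS(\tilde g)$ has full rank, $\tilde g$ lies on no proper subvariety of $G_{\QQ}$, so it lifts to a point $y\in Y(R)$. Let $J$ be the set of $i$ such that $Y_i$ contains the reduction of $y$. Choose \'etale coordinates $y_1,\dots,y_D$ over $\QQ$ near this reduction, numbered so that $y_i$ is an equation of $Y_i$ for $i\in J$, and put $x_i=\val y_i(y)$ for $i\in J$. The $i$-th coordinate of $\partial y$ is divisible by $t^{x_i}$, and the Jacobian of $f$ at $y$ has valuation $\sum(A_i-1)x_i$. So $\cS(\tilde g)$ has colength at least $\sum A_ix_i$, and $P(g,r)\leq\psi_J(x,r)\leq\beta r$.

\vspace{2mm} Now let $\psi_J(x,1)=\beta$ with $x$ rational. Shrinking $J$, we may assume that all $x_i$ are positive. Take a complex point of $\bigcap_{i\in J}Y_i$ which is generic over $\QQ$, and coordinates near it as above. Its coordinates $c_i$ for $i\notin J$ are algebraically independent, and we complete them to algebraically independent numbers $c_1,\dots,c_D$. By Hensel's lemma the point lifts to $y\in Y(R)$ with coordinates $c_it^{x_i}$ for $i\in J$ and $c_i$ for $i\notin J$. For $g=f(y)$, the module $\cS(g)$ has colength exactly $\sum A_ix_i$. Thus $P(g,1)\geq c_1(g)-\sum A_ix_i=\beta$.
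\end{proof}

In order to move a family we pass to $G\times G$. Let $\fd=\fg\oplus\ep\fg$, and identify $\fd\otimes K$ with $\fg(K)\oplus\fg(K)$ by sending $X+\ep X'$ to $(X,X+t^rX')$. Then $\fd\otimes R$ becomes the Lie subalgebra
\begin{equation*}
\cM=\cM_r=\{(X_1,X_2)\in\fg(R)\oplus\fg(R)\mid X_1\equiv X_2 \bmod t^r\},
\end{equation*}
and $\cM/\fm\cM=\fd$ is the Lie algebra $\fg[[\ep]]/\ep^2$. For $\bg\in G(K)\times G(K)$, let $\cL=\Ad(\bg)(\Lie L)(K)$, let $\cF$ be the $R$-module generated by $\cL$ and all the $\partial\bg\cdot\bg^{-1}$, and let $P(\bg,r)$ be the length of $(\cM+\cF)/(\cM+\cL)$. Note that $\cF/\cL$ is finitely generated, since the $\partial\bg\cdot\bg^{-1}$ form a bounded set defined over one field $\CC((t^{1/m}))$.

\begin{lemm}\label{double}
The number $P(\bg,r)$ does not change when $\bg$ is multiplied on the left by a pair $(k_1,k_2)\in G(R)\times G(R)$ with $k_1\equiv k_2$ modulo $t^r$. We have $P((g,1),r)=P(g,r)$ for $g\in G(R)$, and $P(\bg,r)\leq\beta r$ for every $\bg$.
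\end{lemm}
\begin{proof}
If $\mathbf{k}=(k_1,k_2)$ is such a pair, then $\Ad(\mathbf{k})$ preserves $\cM$ and $\partial\mathbf{k}\cdot\mathbf{k}^{-1}\in\cM$; this gives the first assertion. The second follows by applying $(X_1,X_2)\mapsto X_1-X_2$, which identifies $(\fg(R)\oplus\fg(R))/\cM$ with $\fg(R)/t^r$. For the third, note that $\cL$ and $\cF$ do not change when $\bg$ is multiplied on the right by an element of $L(K)$, or by $(t^{\lambda_1},t^{\lambda_2})$ with $\lambda_i\in X_*(T)\otimes\QQ$. By the Iwasawa decomposition and the first assertion we may thus assume that $\bg=(g,1)$ with $g\in G(R)$, and then Proposition~\ref{extremal} applies.
\end{proof}

\begin{defi}
We denote by $\fl\subseteq\fn\subseteq\fn'$ the pre-images in $\fg[[\ep]]$ of the reductions modulo $\fm$ of $\cM\cap\cL$, $\cM\cap\fm\cF$ and $\cM\cap\cF$, respectively. We put $\hg=\fg((\ep))$, and give it the symmetric bilinear form which sends $(X,X')$ to the coefficient of $\ep$ in $\kappa(X,X')$.
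\end{defi}

\begin{lemm}\label{lagrangian}
We have $\fl^{\perp}=\fl$ in $\hg$, and $[\fn,\fl]\subseteq\fl$.
\end{lemm}
\begin{proof}
The form $t^{-r}(\kappa(X_2,X'_2)-\kappa(X_1,X'_1))$ is integral on $\cM$, reduces to the given form on $\fd$, and vanishes on $\cL$. As $\dim\cL=D$, the image of $\fl$ in $\fd$ is Lagrangian. Since $\fg[[\ep]]^{\perp}=\ep^2\fg[[\ep]]$, we get $\fl^{\perp}=\fl$.

\vspace{2mm} Let $Z=\Ad(\bg)X\in\cM\cap\cL$. Then $\partial Z=[\partial\bg\cdot\bg^{-1},Z]+\Ad(\bg)\partial X$, where $\partial Z\in\cM$ and $\Ad(\bg)\partial X\in\cL$. Hence $[\cF,Z]\subseteq\cM+\cL$, and so $[\cM\cap\fm\cF,Z]\subseteq\fm\cM+(\cM\cap\cL)$.
\end{proof}

Let $\nu\in X_*(T)\otimes\QQ$. Give $\ep^je_{\alpha}$ the degree $j+\alpha(\nu)$ and $\ep^j\ft$ the degree $j$. This defines decreasing filtrations $\hg_{\geq s}$ and $\fd_{\geq s}$. For a subspace $\fa$ between $\ep^2\fg[[\ep]]$ and $\fg[[\ep]]$, put
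\begin{equation*}
E^-(\fa)=\int_{-\infty}^0\dim\big(\fa/(\fa\cap\hg_{\geq s})\big)\,ds,\qquad
E^+(\fa)=\int_0^{\infty}\dim\big(\hg_{\geq s}/(\fa\cap\hg_{\geq s})\big)\,ds.
\end{equation*}

\begin{lemm}\label{derivative}
For all sufficiently small rational $c>0$ we have
\begin{equation*}
P(\bg,r)-P\big((t^{c\nu},t^{c\nu})\bg,\ r-c\big)=c\,\big(E^-(\fl)+E^+(\fl)-E^-(\fn')-E^+(\fn)\big).
\end{equation*}
\end{lemm}
\begin{proof}
Put $\cM'=\Ad(t^{-c\nu},t^{-c\nu})\cM_{r-c}$. This lattice is spanned by the elements $t^{-cd}X$, with $X\in\fd$ homogeneous of degree $d$. The second term on the left hand side is the length of $(\cM'+\cF)/(\cM'+\cL)$. Writing $[\,\cdot:\cdot\,]$ for the relative length of two commensurable modules, we see that the left hand side equals
\begin{equation*}
[\cM+\cF:\cM'+\cF]-[\cM+\cL:\cM'+\cL].
\end{equation*}

Choose a basis $(f_i)$ of $\cM$ such that $\cF=\bigoplus I_if_i$, where each $I_i$ is $0$, $K$ or $t^{a_i}R$. Choose $a>0$ which is smaller than every non-zero $|a_i|$, and such that every $f_i$ is congruent to an element of $\fd$ modulo $t^{2a}$. For small $c$ we have $t^a\cM\subseteq\cM'\subseteq t^{-a}\cM$, so we may compute in $t^{-a}\cM/t^a\cM=\bigoplus_{-a\leq b<a}t^b\fd$. The images there of $\cM$, $\cM'$ and $\cF\cap t^{-a}\cM$ are graded. Their coefficients of $t^{-cs}$ are $0$, $\fd_{\geq s}$, $\overline{\fn}$ if $s>0$, and $\fd$, $\fd_{\geq s}$, $\overline{\fn}'$ if $s\leq0$, where a bar denotes the image in $\fd$. Therefore
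\begin{equation*}
[\cM+\cF:\cM'+\cF]=c\int_{-\infty}^0\dim\frac{\fd}{\fd_{\geq s}+\overline{\fn}'}\,ds-c\int_0^{\infty}\dim\frac{\fd_{\geq s}+\overline{\fn}}{\overline{\fn}}\,ds.
\end{equation*}
This equals $c\,(C_{\nu}-E^-(\fn')-E^+(\fn))$, where $C_{\nu}$ depends only on $\nu$. The same computation applies to $\cL$, with $\fl$ in place of both $\fn$ and $\fn'$, and we subtract the two results.
\end{proof}

\section{The main result}\label{sec:main}

We first define the quantity which will bound the right hand side in Lemma~\ref{derivative}. Let $\sigma$ be the automorphism $\ep^d\mapsto\mathbf{e}(d)\ep^d$ of the field of Puiseux series in $\ep$, where $\mathbf{e}\colon\QQ/\ZZ\to\CC^{\times}$ is the standard exponential.

\begin{defi}\label{admissible}
An element $H\in\bigcup_m\ft[[\ep^{1/m}]]$ is \emph{admissible} if $\alpha(H)\neq0$ for all $\alpha\in\Phi$, and $\sigma H=wH$ for some $w\in W$. In this case we put $u_{\alpha}=\val\alpha(H)\geq0$. For $u\geq0$, let $\ft(u)$ be the orthogonal complement of the span of the coroots with $u_{\alpha}>u$ inside the span of the coroots with $u_{\alpha}\geq u$. Then $\ft=\bigoplus_u\ft(u)$, and each $\ft(u)$ is defined over $\QQ$ and stable under $w$. Let $\ft(u)_d$ be the $\mathbf{e}(d)$-eigenspace of $w$ on $\ft(u)$, and put
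\begin{equation*}
\Gamma(H)=\sum_{\alpha>0}u_{\alpha}(1-u_{\alpha})+\frac12\sum_u\sum_{0\leq d<1}\|d\|\dim\ft(u)_d+\sum_u\sum_{u\leq d<1/2}(1-2d)\dim\ft(u)_d.
\end{equation*}
\end{defi}

\begin{thm}\label{main}
Let $G$ be a split semisimple group with irreducible root system, and let $\cO$ be the ring of integers of a finite extension of $\QQ_p$. Then
\begin{equation*}
q^{\gamma r}\ll\sum_{\theta}\langle R_T^{\theta},R_T^{\theta}\rangle_{G(\cO_r)}\ll r^Dq^{\gamma r}.
\end{equation*}
\end{thm}
\begin{proof}
By Proposition~\ref{lower} and Lemma~\ref{igusa}, it is enough to show that $\beta\leq\gamma$. This follows from the two statements:
\begin{itemize}
\item[(a)] $\beta\leq\Gamma(H)$ for some admissible $H$;
\item[(b)] $\Gamma(H)\leq\gamma$ for every admissible $H$.
\end{itemize}

\begin{lemm}\label{lemma a}
Statement {\rm(a)} holds.
\end{lemm}
\begin{proof}
Take $r=1$. By Proposition~\ref{extremal} and Lemma~\ref{double} there is a point $\bg_0$ with $P(\bg_0,1)=\beta$. Let $\fl_0$ be the associated subspace of $\fg[[\ep]]$, and let $k\subset\CC$ be the countable field generated by the coefficients of $\bg_0$. Choose a topological basis of $\fl_0$ defined over $k$, and let $z_0\in\fl_0$ have coordinates which are algebraically independent over $k$. Then $z_0$ is regular semisimple, since $\fl_0\supseteq\ep^2\fg$. Moreover, every element of $\fl_0$ has the form $\partial z_0$ for some $k$-linear derivation $\partial$ of $\CC$.

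\vspace{2mm} The centraliser of $z_0$ splits over some $\CC((\ep^{1/m}))$, and its apartment over that field contains a rational point fixed by the Galois group. The extension is tame, so this point lies in the building of $G$ over $\CC((\ep))$, by Rousseau's theorem (see \cite{Pra01}). Some $\varphi\in G(\CC[[\ep]])$ moves it into the apartment of $T$. Two apartments through a point are conjugate under its stabiliser, so after enlarging $m$ we can write
\begin{equation*}
z:=\Ad(\varphi)z_0=\Ad(\ep^{-\nu}x)H,
\end{equation*}
with $\nu\in X_*(T)\otimes\QQ$, $x\in G(\CC[[\ep^{1/m}]])$ and $H\in\ft((\ep^{1/m}))$. As $z$ is integral, regular and fixed by $\sigma$, the element $H$ is admissible.

\vspace{2mm} Put $\bg=(\varphi(0),\varphi(t))\bg_0$, and let $\fl$, $\fn$, $\fn'$ be attached to $\bg$. Then $\fl=\Ad(\varphi)\fl_0$ contains $z$. By Lemma~\ref{double} we have $P(\bg,1)=\beta$ and $P((t^{c\nu},t^{c\nu})\bg,1-c)\leq\beta(1-c)$. So Lemma~\ref{derivative} gives
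\begin{equation}\label{energy}
\beta\leq E^-(\fl)+E^+(\fl)-E^-(\fn')-E^+(\fn).
\end{equation}

The map $\iota=\Ad(x^{-1}\ep^{\nu})$ embeds $\hg$ in $\fg((\ep^{1/m}))$, takes $z$ to $H$, and takes the filtration by degree to the $\ep$-adic filtration. The subspaces $\ft(u)$ and $\bigoplus_{u_{\alpha}=u}\CC e_{\alpha}$ of $\fg$ give, by Galois descent, an orthogonal decomposition
\begin{equation*}
\hg=\bigoplus_u\fc(u)\oplus\bigoplus_u\fq(u),
\end{equation*}
which is compatible with the filtration. Here $\bigoplus\fc(u)$ is the centraliser of $z$, and $\iota$ identifies $\fc(u)$ with the set of $X\in\ft(u)((\ep^{1/m}))$ such that $\sigma X=wX$. In particular $\gr_d\fc(u)\cong\ft(u)_d$. On $\fq(u)$, the map $\ad z$ is bijective and raises degrees by exactly $u$. Put $\fq=\bigoplus\fq(u)$. We claim that:
\begin{itemize}
\item[(i)] the projection of $\fl$ to $\fc(u)$ lies in $\hg_{\geq u}$;
\item[(ii)] the projection of $\fl$ to $\fq$ lies in $[z,\fn'+\hg_{\geq0}]$;
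\item[(iii)] $[z,\fn]\subseteq\fl$.
\end{itemize}
Indeed, (iii) is part of Lemma~\ref{lagrangian}. Given $X\in\fl$, choose a $k$-linear $\partial$ with $X=\Ad(\varphi)\partial z_0$, and put $\xi=\partial\varphi\cdot\varphi^{-1}\in\fg[[\ep]]$. Since $\partial$ kills $\bg_0$, we have $\partial\bg\cdot\bg^{-1}=(\xi(0),\xi(t))\in\cM\cap\cF$, and so $\xi\in\fn'$. Furthermore
\begin{equation*}
X=\partial z+[z,\xi]\qquad\text{and}\qquad\iota(\partial z)=[x^{-1}\partial x,H]+\partial H.
\end{equation*}
Now (i) follows from $\val\alpha(\partial H)\geq u_{\alpha}$, and (ii) follows from the integrality of $x^{-1}\partial x$.

\vspace{2mm} The form on $\hg$ pairs $\gr_d$ perfectly with $\gr_{1-d}$, and $\gr_{1-d}\fl$ is the annihilator of $\gr_d\fl$. Choose a topological basis $(v_i)$ of $\hg$ which lifts a homogeneous basis of $\gr\hg$, with $v_i$ of degree $d_i$ and lying in $\fc(u_i)$ or $\fq(u_i)$. We arrange that the bases of $\gr_d$ and $\gr_{1-d}$ are dual to each other, the basis of $\gr_{1/2}$ being orthonormal. Let $i\mapsto i^*$ be the resulting involution of the indices, and let $Q$ be the set of $i$ with $v_i\in\fq$.

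\vspace{2mm} For each $d\leq1/2$ choose a set $I_d$ of indices of degree $d$ such that the corresponding coordinates form a basis of the dual of $\gr_d\fl$. For $d>1/2$, the set $I_d$ of indices $i$ of degree $d$ with $i^*\notin I_{1-d}$ then has the same property. So does the complement of $I_{1/2}$ among the indices of degree $1/2$, and we get two choices for $I=\bigcup_dI_d$. For either choice, the coordinate projection from $\fl$ to the closed span of the $v_i$ with $i\in I$ is bijective, because it is bijective on the graded pieces.

\vspace{2mm} Put $\chi_i=0$ for $i\in I$ and $\chi_i=1$ for $i\notin I$, and let $f_i(d)=\max(-d,0)+\chi_id$. Then
\begin{equation*}
E^-(\fl)+E^+(\fl)=\sum_if_i(d_i).
\end{equation*}
Let $s<0$. The map which sends $\xi$ to the coordinates of $[z,\xi]$ indexed by the $i\in I\cap Q$ with $d_i-u_i<s$ vanishes on $\hg_{\geq s}$, and by (ii) it is surjective on $\fn'$. Next let $s>0$. The elements $(\ad z)^{-1}v_i\in\fq$, for $i\in Q\setminus I$ with $d_i-u_i\geq s$, lie in $\hg_{\geq s}$, and by (iii) they are linearly independent modulo $\fn$. Integrating over $s$, we obtain
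\begin{equation*}
E^-(\fn')+E^+(\fn)\geq\sum_{i\in Q}f_i(d_i-u_i).
\end{equation*}
Together with \eqref{energy}, this gives
\begin{equation}\label{sum}
\beta\leq\sum_{i\in Q}\big(f_i(d_i)-f_i(d_i-u_i)\big)+\sum_{i\notin Q}f_i(d_i).
\end{equation}
We average \eqref{sum} over the two choices of $I$. This amounts to taking $\chi_i=1/2$ whenever $d_i=1/2$, and then $\chi_i+\chi_{i^*}=1$ for all $i$.

\vspace{2mm} Consider the indices belonging to $\fq(u)$, and let $N_u$ be the number of positive roots with $u_{\alpha}=u$. Their contribution to \eqref{sum} is $\int_0^uS(s)\,ds$, where
\begin{equation*}
S(s)=\sum_{v_i\in\fq(u)}\big(\chi_i-\mathbf{1}_{d_i<s}\big),
\end{equation*}
a sum with finitely many non-zero terms. We may assume $u>0$. The multiset of these $d_i$ is invariant under translation by $1$ (multiply by $\ep$) and by $u$ (apply $\ad z$), and it has $2N_u$ elements in each half-open interval of length $1$. Hence $S(s)-N_u(1-2s)$ is periodic with period $u$. The involution shows that $S(1-s)=-S(s)$ for almost all $s$, so this periodic function has mean zero. The contribution is therefore
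\begin{equation*}
\int_0^uN_u(1-2s)\,ds=N_u\,u(1-u).
\end{equation*}

Finally consider the indices belonging to $\fc(u)$. One of degree $1/2$ contributes $1/4$. If $d_i=d<1/2$, then the pair $\{i,i^*\}$ contributes $\max(d,0)$ if $i\notin I$. By (i), we can have $i\in I$ only if $d\geq u$, and in that case the pair contributes $1-d=d+(1-2d)$. Adding everything up, we find that the right hand side of \eqref{sum} is at most $\Gamma(H)$.
\end{proof}

\begin{lemm}\label{lemma b}
Statement {\rm(b)} holds.
\end{lemm}
\begin{proof}
As $\Phi$ is irreducible, the orthogonal projections of $\ft$ onto the $N$ coroot lines add up to the scalar $h/2$. Compressing this identity to $\bigoplus_{u\leq s}\ft(u)$, which is orthogonal to the coroots with $u_{\alpha}>s$, and taking traces, we get
\begin{equation*}
\#\{\alpha>0\mid u_{\alpha}\leq s\}\geq\frac h2\sum_{u\leq s}\dim\ft(u).
\end{equation*}
Decompose each $\ft(u)$ into $w$-stable subspaces $V$ which are irreducible over $\QQ$. For $V\subseteq\ft(u)$ put $\eta_V=\max(1/2-u,0)$, and let $\tau_V$ and $X_V$ be the contributions of $V$ to the second and third terms of $\Gamma(H)$. We integrate the last inequality against $(1-2s)\,ds$ over $[0,1/2]$, and use $u(1-u)=1/4-(1/2-u)^2$. This gives
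\begin{equation}\label{blocks}
\Gamma(H)\leq\frac N4+\sum_Vc_V,\qquad\text{where}\quad c_V=\tau_V+X_V-\frac h2\,\eta_V^2\dim V.
\end{equation}

\vspace{2mm} \emph{A bound valid in all types.} We claim that $c_V\leq\frac14\dim V$ if $h\geq6$. Let $m$ be the order of $w$ on $V$, and write $\eta=\eta_V$. If $m=1$ then $c_V\leq\max(0,1-h/8)$, and if $m=2$ then $c_V\leq1/4$. Suppose that $m\geq3$, and let $m'$ be the order of $-w$ on $V$. Then
\begin{equation*}
\tau_V+X_V=\frac14\dim V+\sum_{x\leq\eta}x-\sum_{x>\eta}x,
\end{equation*}
where $x=1/2-d$ runs over the $\frac12\dim V$ fractions in $(0,1/2)$ with reduced denominator $m'$. If $\eta\geq1/6$, the first sum is at most $\frac12\eta\dim V\leq3\eta^2\dim V$, and the claim follows. If $\eta<1/6$, it is enough to see that $\sum_{x<1/6}x\leq\sum_{x\geq1/6}x$. For $m'\equiv0$ or $2$ modulo $4$, this follows from the injection $x\mapsto1/2-x$ or $x\mapsto1/2-2x$, respectively. For $m'$ odd, the fractions below $1/6$ split into maximal chains $x,2x,\dots,2^{j-1}x$, and the sum of such a chain is less than $2^jx\in[1/6,1/3)$. This proves the claim.

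\vspace{2mm} Thus $\Gamma(H)\leq(N+n)/4$ whenever $h\geq6$. If $h\leq6$, we rewrite the right hand side of \eqref{blocks} as $\sum_V\big(\tau_V+X_V+\frac h2(\frac14-\eta_V^2)\dim V\big)$. This does not decrease when $h$ is replaced by $6$, and the claim then gives $\Gamma(H)\leq n$. By \eqref{table}, only three cases remain: $D_n$ with $n\geq5$ odd, $E_6$, and $A_{h-1}$ with $h\geq7$.

\vspace{2mm} \emph{Types $D_n$ and $E_6$.} The number $X_V$ is a sum of terms $2x$, for distinct $x\in(0,\eta]$ lying in $\frac1{2m}\ZZ$, and in $\frac1m\ZZ$ if $m$ is even. So $X_V\leq4m\eta^2$, and $X_V\leq2m\eta^2$ if $m$ is even. Hence
\begin{equation}\label{no excess}
c_V\leq\tau_V\quad\text{if } h\dim V\geq8m, \text{ or if $m$ is even and } h\dim V\geq4m.
\end{equation}
In type $D_n$ with $n\geq5$ odd we have $h\geq8$, and the signed permutation $-w$ has a negative cycle. It follows that there is a $V$ for which $m=1$, or for which $m\geq4$ is a power of $2$. Then $\tau_V$ is $0$ or $\frac18\dim V$, respectively, and \eqref{no excess} gives $c_V\leq\frac14(\dim V-1)$. So $\Gamma(H)\leq(N+n-1)/4$.

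\vspace{2mm} In type $E_6$ we have $h=12$, and $m$ divides one of the degrees $2,5,6,8,9,12$. So \eqref{no excess} applies to every $V$. The number $\tau_V-\frac16\dim V$ equals $-\frac16$, $\frac1{12}$, $-\frac1{12}$, $-\frac16$ for $m=1,2,4,6$, and it is at most $0$ for $m=3,5,8,9,12$. If $a_m$ is the number of $V$ of order $m$, we get
\begin{equation*}
\Gamma(H)\leq\frac N4+1+\frac{a_2-2a_1-a_4-2a_6}{12}.
\end{equation*}
By the list of characteristic polynomials in $W(E_6)$ given in \cite{Car72}, the only classes with $a_2>2a_1$ are $A_3+2A_1$, where $(a_1,a_2,a_4)=(1,3,1)$, and $A_5+A_1$, where $(a_1,a_2,a_6)=(0,2,1)$. So the last term is never positive.

\vspace{2mm} \emph{Type $A_{h-1}$, with all $u_{\alpha}>0$.} We regard $w$ as a permutation of $\{1,\dots,h\}$, and write $u_{ij}$ for the valuation of the difference of the $i$-th and $j$-th entries of $H$. For $0<d<1/2$, declare $i$ and $j$ to be equivalent if $i=j$ or $u_{ij}>d$. The space $\bigoplus_{u\leq d}\ft(u)$ consists of the vectors in $\ft$ which are constant on the equivalence classes. Hence $\sum_{u\leq d}\dim\ft(u)_d$ is the number of $w$-orbits of classes whose length $k$ satisfies $kd\in\ZZ$. Each such orbit contributes $1-2d$ to the third term of $\Gamma(H)$, and we share this amount equally among the indices in the orbit.

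\vspace{2mm} Let $C$ be a cycle of $w$, of length $m$, and let $X_C$ be the total amount received by its indices. The cycle contributes $m/8-\delta_C$ to the second term of $\Gamma(H)$, where $\delta_C=0$ for $m$ even and $\delta_C=1/(8m)$ for $m$ odd. As $N/4+h/8=h^2/8$, we have
\begin{equation*}
\Gamma(H)=\frac{h^2}8+\sum_Cv_C,\qquad v_C=X_C-\delta_C-\frac12\sum_{i\in C}\sum_{j\neq i}\Big(\frac12-u_{ij}\Big)^2.
\end{equation*}
If $C$ receives an amount from $d$, and the classes in the orbit concerned have size $s$, then $3\leq k$, $k\mid m$ and $m\leq ks\leq h$. In particular $d\in\frac1m\ZZ$ and $s\leq h/3$, and the amount is $(1-2d)m/(ks)\leq1-2d$. When $X_C\neq0$, let $1/2-y$ be the smallest such $d$, and let $s$ be the corresponding size. Every $i\in C$ is then inequivalent to $h-s$ indices, so
\begin{equation*}
v_C\leq X_C-\delta_C-\tfrac12m(h-s)y^2\leq X_C-\delta_C-\tfrac13hmy^2.
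\end{equation*}
There are four cases.
\begin{itemize}
\item[(1)] $X_C=0$. Then $v_C\leq0$. If $m$ is odd, then $u_{ij}\in\frac1m\ZZ$ for $i,j\in C$, because the corresponding entries of $H$ are fixed by $\sigma^m$. Hence $v_C\leq-\frac1{8m}-\frac{m(m-1)}{8m^2}=-\frac18$.

\item[(2)] $X_C\neq0$ and $m$ is even. Then $y\geq1/m$ and $X_C\leq my(y+\frac1m)\leq2my^2$. So $v_C\leq-\frac{h-6}{3m}<0$.

\item[(3)] $X_C\neq0$, $m$ is odd and $y\geq\frac3{2m}$. Then $X_C\leq m(y+\frac1{2m})^2\leq\frac{16}9my^2$. So $v_C\leq-\frac{6h-31}{8m}\leq-\frac18$.

\item[(4)] $X_C\neq0$, $m$ is odd and $y=\frac1{2m}$. Then $k=m$ and $X_C=\frac1{ms}$. So $v_C\leq\frac1{8m}\big(\frac8s+s-h-1\big)$.
\end{itemize}
If $h\geq8$, the bracket in (4) is at most $0$, and since $ms\leq h$ we get
\begin{equation*}
v_C\leq\frac{8+s^2-s(h+1)}{8h}\leq\frac{8-h}{8h}.
\end{equation*}
Thus $v_C\leq0$ for every cycle, and $v_C\leq\frac1h-\frac18$ for every cycle of odd length. By \eqref{table}, this gives $\Gamma(H)\leq\gamma$.

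\vspace{2mm} If $h=7$, we need $\sum v_C\leq\frac1{56}$. We can have $v_C>0$ only in case (4) with $s=1$, and then $v_C\leq\frac1{8m}$. This settles the case of a $7$-cycle. If $w$ has a fixed point, then $\sum v_C\leq\frac2{24}-\frac18<0$. The remaining cycle types are $(5,2)$, $(3,2,2)$ and $(3,4)$. Suppose that the cycle of odd length $m$ has $v_C>0$. Then $\frac12-u_{ij}\geq\frac1{2m}$ for all $j\in C$ and $i\neq j$. So a cycle $C'$ of even length has $v_{C'}\leq-\frac1{4m}$ in case (1), while in case (2) it has length $4$ and $v_{C'}\leq-\frac1{12}$. Either way the total is negative.

\vspace{2mm} \emph{Type $A_{h-1}$, in general.} Group the entries of $H$ according to their constant terms, into blocks of sizes $h_1,\dots,h_e$. The blocks are stable under $w$, and $\ft(0)$ is a trivial $w$-module of dimension $e-1$. Hence $\Gamma(H)+1=\sum_j(\Gamma(H^{(j)})+1)$, where $H^{(j)}$ is the trace-free part of the $j$-th block, and $\Gamma(H^{(j)})=0$ if $h_j=1$. By the cases already treated, $\Gamma(H^{(j)})\leq\gamma(A_{h_j-1})$, with the convention $\gamma(A_0)=0$. The ratio $(\gamma(A_{h-1})+1)/h$ equals $1$ for $h\leq6$, and by \eqref{table} it increases from then on. So $\Gamma(H)+1\leq\gamma(A_{h-1})+1$.
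\end{proof}

Lemmas~\ref{lemma a} and~\ref{lemma b} show that $\beta\leq\gamma$, and the theorem is proved.
\end{proof}

\begin{coro}\label{function fields}
The estimates of Theorem~\ref{main} also hold for $\cO=\mathbb{F}_q[[\pi]]$, provided that $p$ is larger than a constant depending only on $G$.
\end{coro}
\begin{proof}
The first assertion of Lemma~\ref{integral} holds for any $\cO$. So $\cN_r=|Z(\cO_r)|/|L(\cO_r)|$, where $Z\subseteq L\times G$ is the fixed point scheme of the action. For a scheme of finite type over $\ZZ$ and all sufficiently large $p$, the number of $\cO_r$-points depends only on $q$ and $r$; this is a special case of the transfer principle of \cite{CL10}. We may therefore replace $\cO$ by the Witt vectors of $\mathbb{F}_q$.
\end{proof}

\section{An application to the Bruhat decomposition}\label{sec:application}

In this section $\cO$ is as in Theorem~\ref{main} or Corollary~\ref{function fields}. By \eqref{table} we have $\gamma>n$ whenever $h\geq7$. So the average of $\langle R_T^{\theta},R_T^{\theta}\rangle$ over all $\theta$ grows at most polynomially in $r$ for the types
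\begin{equation*}
A_1,\ A_2,\ A_3,\ A_4,\ A_5,\ B_2,\ B_3,\ C_3,\ D_4,\ G_2,
\end{equation*}
and it grows exponentially, with exponent $\gamma-n$, for every other type. Note also that $\gamma=D/8+O(n)$, with an absolute implied constant.

\begin{prop}
We have
\begin{equation*}
q^{(\gamma-n)r}\ll|B(\cO_r)\backslash G(\cO_r)/B(\cO_r)|\ll r^Dq^{\gamma r}.
\end{equation*}
Moreover, if $\Pi$ is a subquotient of a principal series representation of $G(F)$, then every irreducible representation of $G(\cO_r)$ occurs in $\Pi|_{G(\cO)}$ with multiplicity $\ll r^{D/2}q^{\gamma r/2}$.
\end{prop}
\begin{proof}
By Mackey's formula, $\langle R_T^{\theta},R_T^{\theta}\rangle$ is at most the number of double cosets, with equality for $\theta=1$. So this number lies between $\cN_r/|T(\cO_r)|$ and $\cN_r$, and the first assertion follows from Theorem~\ref{main} and Corollary~\ref{function fields}.

\vspace{2mm} By the Iwasawa decomposition, the vectors of a principal series representation which are fixed by the $r$-th congruence subgroup form a $G(\cO_r)$-module which is either zero or isomorphic to some $R_T^{\theta}$. The square of any multiplicity in $R_T^{\theta}$ is at most $\langle R_T^{\theta},R_T^{\theta}\rangle\leq\cN_r$, and this gives the second assertion.
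\end{proof}

\begin{thebibliography}{GKM09}

\bibitem[CN09]{CN09} P.~S.~Campbell and M.~Nevins, \emph{Branching rules for unramified principal series representations of $\mathrm{GL}(3)$ over a $p$-adic field}, J. Algebra \textbf{321} (2009), 2422--2444.

\bibitem[CN10]{CN10} P.~S.~Campbell and M.~Nevins, \emph{Branching rules for ramified principal series representations of $\mathrm{GL}(3)$ over a $p$-adic field}, Canad. J. Math. \textbf{62} (2010), 34--51.

\bibitem[Car72]{Car72} R.~W.~Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. \textbf{25} (1972), 1--59.

\bibitem[Cha24]{Cha24} C.~Chan, \emph{The scalar product formula for parahoric Deligne--Lusztig induction}, arXiv:2405.00671.

\bibitem[CS17]{CS17} Z.~Chen and A.~Stasinski, \emph{The algebraisation of higher Deligne--Lusztig representations}, Selecta Math. (N.S.) \textbf{23} (2017), 2907--2926.

\bibitem[CS23]{CS23} Z.~Chen and A.~Stasinski, \emph{The algebraisation of higher level Deligne--Lusztig representations II: odd levels}, arXiv:2311.05354.

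\bibitem[CL10]{CL10} R.~Cluckers and F.~Loeser, \emph{Constructible exponential functions, motivic Fourier transform and transfer principle}, Ann. of Math. (2) \textbf{171} (2010), 1011--1065.

\bibitem[Dag26]{Dag26} P.~Dagar, \emph{Parabolically induced representations of $\mathrm{GL}_n(\mathcal{O}_{\ell})$}, arXiv:2610.15762.

\bibitem[DL76]{DL76} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. (2) \textbf{103} (1976), 103--161.

\bibitem[ELM04]{ELM04} L.~Ein, R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Contact loci in arc spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem[EL06]{EL06} S.~Evens and J.-H.~Lu, \emph{On the variety of Lagrangian subalgebras, II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 347--379.

\bibitem[GKM09]{GKM09} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Codimensions of root valuation strata}, Pure Appl. Math. Q. \textbf{5} (2009), 1253--1310.

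\bibitem[Igu00]{Igu00} J.~Igusa, \emph{An introduction to the theory of local zeta functions}, AMS/IP Studies in Advanced Mathematics \textbf{14}, 2000.

\bibitem[KL88]{KL88} D.~Kazhdan and G.~Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. \textbf{62} (1988), 129--168.

\bibitem[Lus04]{Lus04} G.~Lusztig, \emph{Representations of reductive groups over finite rings}, Represent. Theory \textbf{8} (2004), 1--14.

\bibitem[Nie24]{Nie24} S.~Nie, \emph{Decomposition of higher Deligne--Lusztig representations}, arXiv:2406.06430.

\bibitem[OPV06]{OPV06} U.~Onn, A.~Prasad and L.~Vaserstein, \emph{A note on Bruhat decomposition of $\mathrm{GL}(n)$ over local principal ideal rings}, Comm. Algebra \textbf{34} (2006), 4119--4130.

\bibitem[OS14]{OS14} U.~Onn and P.~Singla, \emph{On the unramified principal series of $\mathrm{GL}(3)$ over non-archimedean local fields}, J. Algebra \textbf{397} (2014), 1--17.

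\bibitem[Pra01]{Pra01} G.~Prasad, \emph{Galois-fixed points in the Bruhat--Tits building of a reductive group}, Bull. Soc. Math. France \textbf{129} (2001), 169--174.

\bibitem[Sta09]{Sta09} A.~Stasinski, \emph{Unramified representations of reductive groups over finite rings}, Represent. Theory \textbf{13} (2009), 636--656.

\end{thebibliography}

\end{document}
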